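\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\law}{\xrightarrow{\ \mathcal{D}\ }}
\DeclareMathOperator{\Var}{Var}

\title{The central limit problem for random walks\\ on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

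\begin{abstract}
We determine when the word length of a product of independent random elements of a surface group, or of any non-elementary hyperbolic group, is asymptotically Gaussian. The steps need not be identically distributed and need not have any moments; they only have to charge the generators uniformly. A central limit theorem holds for some normalization if and only if the largest step is negligible. It holds for the usual normalization if and only if Lindeberg's condition is satisfied. For i.i.d.~steps we find all limit laws, and show that the word length is within $O(n^{-1/5})$ of an infinitely divisible law, whatever the tails. The results extend to actions on Gromov hyperbolic spaces and to actions with contracting elements.
\end{abstract}

\section{Introduction}
The word length of a random walk on a hyperbolic group should fluctuate like a sum of independent real random variables. Ha\"{\i}ssinsky, Mathieu and M\"uller \cite{HMM} made this precise for surface groups by means of a renewal structure, and deduced a central limit theorem (CLT) for i.i.d.~steps with exponential moments. On the real line, the classical theory \cite{GK} gives necessary and sufficient conditions for convergence, with no moments and no identical distribution. In this paper we obtain such conditions for the word length.

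The underlying mechanism is already visible on the free group $\langle a,b\rangle$. Consider a product $X_1\cdots X_n$ of independent elements, some of which are uniformly chosen letters, the others being arbitrary. Call a letter $X_k$ \emph{left-good} if it does not cancel against the reduced word of $X_1\cdots X_{k-1}$, and \emph{right-good} if it does not cancel against that of $X_{k+1}\cdots X_n$. Whatever the past, a letter is left-good with probability at least $3/4$. Whatever the future, it is right-good with probability at least $3/4$. Hence, in a long window of time, each property holds for a majority of the letters, except with exponentially small probability. Two majorities must meet, and at a letter with both properties the length of the product splits additively. The sizes of the other steps play no role in this argument.

The main difficulty is then that large steps may cancel one another, so that a large step is not an independent summand of the length. In particular we must rule out that a cluster of interacting large steps produces a Gaussian law. We do so by showing that the lower tail of such a cluster is too light.

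The next two subsections state the results and compare them with earlier work. Section \ref{sec:not} fixes the setting. Section \ref{sec:cut} constructs the times at which the length splits and derives the basic inequalities. The limit theorems are proved in Section \ref{sec:lim}.

\subsection{Central limit theorem}
For i.i.d.~steps, the CLT is due to Sawyer and Steger \cite{ST} on free groups, to Bj\"orklund \cite{Bj} for the Green metric of a hyperbolic group, and to \cite{HMM} for the standard word metric of a surface group. Benoist and Quint \cite{BQ} proved it on all non-elementary hyperbolic groups under a second moment condition. Mathieu and Sisto \cite{MS} treated acylindrically hyperbolic groups under exponential moments. Choi \cite{Ch1,Ch2} extended the second moment theorem to general hyperbolic spaces and to spaces with contracting elements, and showed in \cite{Ch1} that a second moment is necessary for the normalization $\sqrt n$. Stationary dependent steps are studied in \cite{AS}.

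For steps with different laws, Gorodetski, Kleptsyn and Monakov \cite{GKM} proved a CLT for the logarithm of the norm in $SL(2,\R)$, when the laws range over a compact set and have uniformly bounded moments of some order greater than $2$. See also Hafouta \cite{Ha}.

For the rest of the introduction, $\Gamma$ is a non-elementary hyperbolic group, $S$ is any finite symmetric generating set, and $|g|=d(e,g)$ is the word length. The steps $(X_i)_{i\ge1}$ are independent and $Z_n=X_1\cdots X_n$. Our only hypothesis is that, for some $\eps_0>0$,
\begin{equation}\label{eq:ell}
\P[X_i=s]\ge\eps_0\qquad\text{for all } i\ge1,\ s\in S.
\end{equation}
For i.i.d.~steps this is the hypothesis on the support made in \cite[Theorem 1.1]{HMM}. Put
\begin{equation}\label{eq:defs}
\xi_i=\max(1,|X_i|),\qquad V_n=\sum_{i\le n}\E[\xi_i^2],\qquad
\Lambda_n(r)=\sum_{i\le n}\E\Big[1\wedge\frac{\xi_i^2}{r^2}\Big].
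\end{equation}
For $n\ge2$ let $r_n$ be the unique solution of $\Lambda_n(r_n)=1$. It depends only on the laws of the lengths $|X_i|$, and $r_n\ge\sqrt n$.

\begin{thm}\label{thm:clt}
The following are equivalent.
\begin{enumerate}
\item[(i)] There are $a_n>0$ and $b_n\in\R$ such that $(|Z_n|-b_n)/a_n\law\normal(0,1)$.
\item[(ii)] $\max_{i\le n}|X_i|/r_n\to0$ in probability.
\end{enumerate}
In this case $a_n/r_n$ is bounded away from $0$ and $\infty$.
\end{thm}

\begin{thm}\label{thm:lind}
Suppose that $V_n<\infty$ for all $n$. Then $cV_n\le\Var|Z_n|\le CV_n$ for large $n$, where $c,C>0$ depend only on $(\Gamma,S,\eps_0)$. Moreover,
$$\frac{|Z_n|-\E|Z_n|}{\sqrt{\Var|Z_n|}}\law\normal(0,1)$$
if and only if
\begin{equation}\label{eq:lind}
\frac1{V_n}\sum_{i\le n}\E\big[\xi_i^2;\ \xi_i>\eta\sqrt{V_n}\big]\to0\qquad\text{for all }\eta>0.
\end{equation}
\end{thm}

\begin{rem}
The converse parts of the theorems of L\'evy and Feller assume that the individual summands are asymptotically negligible. No such assumption is made above.
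\end{rem}

\subsection{Other limit laws}
Stable limits for products of i.i.d.~matrices with regularly varying tails were obtained by Hennion and Herv\'e \cite{HH} for positive matrices, and recently, without positivity, by P\'eneau \cite{Pe}. P\'eneau compares the logarithm of the norm of the product with the sum of the logarithms of the norms of the factors. We use the same comparison in Theorem \ref{thm:iid}, which requires no regularity of the tail. The first statement concerns general independent steps.

\begin{thm}\label{thm:id}
Suppose that $(|Z_n|-b_n)/a_n\law\nu$ and that
\begin{equation}\label{eq:uan}
\max_{i\le n}\P[|X_i|>\eta a_n]\to0\qquad\text{for all }\eta>0.
\end{equation}
Then $\nu$ is infinitely divisible. Its L\'evy measure $\Pi$ is carried by $(0,\infty)$, and $\sum_{i\le n}\P[|X_i|>xa_n]\to\Pi(x,\infty)$ for every $x>0$ that is not an atom of $\Pi$.
\end{thm}

\begin{thm}\label{thm:iid}
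Suppose that the steps are i.i.d.~and $\E|X_1|^2=\infty$. Then there are constants $c_n$ such that
$$\sup_{x\in\R}\Big|\P\big[|Z_n|\le x\big]-\P\big[|X_1|+\dots+|X_n|-c_n\le x\big]\Big|\to0.$$
\end{thm}

\begin{cor}\label{cor:stable}
For i.i.d.~steps, $(|Z_n|-b_n)/a_n$ has a non-degenerate limit law for some $a_n,b_n$ in exactly the following cases.
\begin{enumerate}
\item[(a)] The function $t\mapsto\E[|X_1|^2;|X_1|\le t]$ is slowly varying. The limit is Gaussian, and we set $\alpha=2$.
\item[(b)] The function $t\mapsto\P[|X_1|>t]$ is regularly varying of index $-\alpha\in(-2,0)$. The limit is $\alpha$-stable and totally skewed to the right.
\end{enumerate}
One may take $a_n=r_n$. One may take $b_n=0$ if $\alpha<1$, and $b_n=nv$ if $\alpha>1$, where $v$ is the rate of escape.
\end{cor}

Even when there is no limit law, an analogue of Kolmogorov's uniform limit theorem holds.

\begin{thm}\label{thm:unif}
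There is $C=C(\Gamma,S,\eps_0)$ such that, for i.i.d.~steps and every $n\geq1$, some infinitely divisible law $\nu_n$ satisfies
$$\sup_{x\in\R}\big|\P[|Z_n|\le x]-\nu_n(-\infty,x]\big|\le Cn^{-1/5}.$$
\end{thm}

\begin{rem}
We prove all these results under Assumptions \ref{ass:1} and \ref{ass:2} below, and Theorems \ref{thm:clt}--\ref{thm:id} also for triangular arrays. By Lemma \ref{lem:geom} they therefore hold for the displacement in Gromov hyperbolic spaces, proper or not, and in spaces with strongly contracting isometries. The latter include Teichm\"uller spaces, rank one CAT(0) spaces and Cayley graphs of relatively hyperbolic groups. In \eqref{eq:ell}, the set $S$ may be replaced by any finite set that generates $\Gamma$ as a semigroup.
\end{rem}

\section{Notation and Preliminaries}\label{sec:not}

\subsection{Lengths and Schottky measures}
From now on $\Gamma$ is a countable group with a \emph{length}, that is, a function $|\cdot|:\Gamma\to[0,\infty)$ with $|e|=0$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. The next definition isolates one property of the Schottky sets used by Boulanger, Mathieu, Sert and Sisto \cite{BMSS} and by Gou\"ezel \cite{Go}.

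\begin{defn}\label{def:sch}
A probability measure $\rho$ on $\Gamma$ is \emph{$L$-Schottky} if there are sets $A(g),B(g)\subset\Gamma$, for $g\in\Gamma$, each of $\rho$-measure at least $2/3$, such that
$$|gsh|\ge|g|+|h|-L\qquad\text{for all }g,h\in\Gamma\text{ and }s\in A(g)\cap B(h).$$
\end{defn}

\subsection{Random walks on groups}\label{sec:rw}
Let $(X_i)_{i\ge1}$ be independent, with laws $\mu_i$. We keep the notation \eqref{eq:defs} and write
$$Z_{a,b}=X_{a+1}\cdots X_b,\qquad \ell(a,b)=|Z_{a,b}|,\qquad \F_k=\sigma(X_1,\dots,X_k).$$
For an interval of integers $I=(a,b]$ we put $\ell(I)=\ell(a,b)$. Fix $L\ge1$, and let $\mu_i^L$ be the restriction of $\mu_i$ to $\{|x|\le L\}$, not renormalized.

\begin{assumption}\label{ass:1}
There are $N\ge1$ and $\eps>0$ such that, for every $i\ge0$, we have $\mu^L_{i+1}*\dots*\mu^L_{i+N}\ge\eps\rho_i$ for some $L$-Schottky measure $\rho_i$.
\end{assumption}

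In particular $\P[|X_i|\le L]\ge\eps$ for all $i$, and $\rho_i$ is carried by $\{|x|\le NL\}$. The second assumption excludes walks whose length is deterministic.

\begin{assumption}\label{ass:2}
For every $R$ there are $M_R\ge1$ and $c_R>0$ with the following property. For every $i\ge0$ there is $y$ such that $\mu^L_{i+1}*\dots*\mu^L_{i+M_R}$ gives mass at least $c_R$ to each of $\{|x|\le y\}$ and $\{|x|\ge y+R\}$.
\end{assumption}

Both assumptions are in force throughout Sections \ref{sec:cut} and \ref{sec:lim}. They persist, with the same constants, if we shift time or condition each $X_i$ on a set containing $\{|x|\le L\}$.

We will often \emph{split the steps at a level} $t\ge L$. Let $X_i'$ and $X_i''$ have the law of $X_i$ conditioned on $\xi_i\le t$ and on $\xi_i>t$ respectively, and let $\omega_i$ be Bernoulli with parameter $p_i=\P[\xi_i>t]$. We take all these variables independent, and set $X_i=X_i'$ if $\omega_i=0$ and $X_i=X_i''$ if $\omega_i=1$. Symbols with a prime refer to the walk with steps $X_i'$. Note that $\xi_i'$ is stochastically smaller than $\xi_i\wedge t$.

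\subsection{Use of constants}
The letters $C$ and $c$ denote positive constants that depend only on the constants in the two assumptions and may vary between occurrences. The constants $C_0,C_1,C_2,\theta,\gamma$ have the same dependence but are fixed. The same dependence is understood for thresholds $n_0$.

\subsection{Hyperbolic spaces and contracting elements}
Let $\Gamma$ act by isometries on a metric space $(\X,d)$ with base point $o$, and put $|g|=d(o,go)$. An element $f$ is \emph{loxodromic} if $m\mapsto f^mo$ is a quasi-isometric embedding of $\Z$. It is \emph{strongly contracting} if, in addition, balls disjoint from $\langle f\rangle o$ have closest point projections to $\langle f\rangle o$ of bounded diameter. Two loxodromic elements $f,f'$ are \emph{independent} if $(m,m')\mapsto d(f^mo,f'^{m'}o)$ is proper.

\begin{lem}\label{lem:geom}
Let $F\subset\Gamma$ be finite, with $\mu_i(s)\ge\eps_0$ for all $i$ and all $s\in F$. Suppose that the semigroup generated by $F$ contains $e$ and three pairwise independent loxodromic elements $f_1,f_2,f_3$. Suppose also that either
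\begin{enumerate}
\item[(a)] $\X$ is Gromov hyperbolic, or
\item[(b)] $\X$ is geodesic and the $f_j$ are strongly contracting.
\end{enumerate}
Then Assumptions \ref{ass:1} and \ref{ass:2} hold, with constants depending only on the action, $o$, $F$ and $\eps_0$.
\end{lem}

A non-elementary hyperbolic group contains infinitely many pairwise independent loxodromic elements, so case (a) covers the setting of the introduction.

\begin{proof}
Take $L\ge\max_{s\in F}|s|$. If $e\in F^p$ and $f_1\in F^q$, then $F^{pqk}$ contains both $e$ and $f_1^{pk}$. This gives Assumption \ref{ass:2}. For Assumption \ref{ass:1}, choose large powers $s_j$ of $f_j$ that lie in the same set $F^N$. It suffices to show that the uniform measure on $\{s_1,s_2,s_3\}$ is Schottky.

(a) Let $(x|y)$ be the Gromov product at $o$, and let $\kappa$ be such that $(x|z)\ge\min\{(x|y),(y|z)\}-\kappa$ for all $x,y,z$. By independence there is $R$ with $(f_j^mo|f_k^{m'}o)\le R-\kappa$ for $j\ne k$ and all $m,m'\in\Z$. Hence each of the sets
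$$A(g)=\{s_j:(g^{-1}o|s_jo)\le R\},\qquad B(h)=\{s_j:(s_j^{-1}o|ho)\le R\}$$
misses at most one $s_j$. Take $|s_j|>2R+\kappa$, and let $s\in A(g)\cap B(h)$. Then $|sh|\ge|s|+|h|-2R$, so $(so|sho)>R+\kappa$. This forces $(g^{-1}o|sho)\le R+\kappa$, whence $|gsh|\ge|g|+|h|-2R-2\kappa$.

(b) Put $O_j=\langle f_j\rangle o$. We use two standard properties of strongly contracting sets; see \cite[Section 2]{ACT} and \cite[Section 2]{Ya}. There is $\kappa$ such that, if $p,q\in O_j$ are closest points to $x,y$ and $d(p,q)\ge\kappa$, then every geodesic $[x,y]$ passes within $\kappa$ of $p$. There is $\kappa'$ such that geodesics with endpoints within $\kappa$ of $O_j$ stay within $\kappa'$ of $O_j$.

Suppose that $x$ has closest points $p_j\in O_j$ and $p_k\in O_k$, with $j\neq k$, both at distance more than $R\ge\kappa$ from $o$. Then $[o,x]$ passes within $\kappa$ of both, say of $p_j$ first. Hence $d(p_j,O_k)\le\kappa+\kappa'$, which contradicts independence if $R$ is large. Fix such an $R$. Let $B(h)$ consist of the $s_j$ such that $ho$ has a closest point in $O_j$ within $R$ of $o$, and put $A(g)=B(g^{-1})$. These sets miss at most one $s_j$. If $|s_j|\ge2R+\kappa$ and $s_j\in A(g)\cap B(h)$, then the first property gives
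$$d(g^{-1}o,s_jho)\ge d(g^{-1}o,O_j)+d(s_jho,O_j)-2\kappa\ge|g|+|h|-2R-2\kappa.\qedhere$$
\end{proof}

\subsection{Sums of independent random variables}
Let $Q(Y,r)=\sup_x\P[x\le Y\le x+r]$ be the concentration function. For any real random variables $Y$ and $W$,
\begin{equation}\label{eq:kol}
\sup_x\big|\P[Y+W\le x]-\P[Y\le x]\big|\le Q(Y,r)+\P[|W|>r].
\end{equation}
Besides textbook martingale inequalities, we use the following classical facts.
\begin{enumerate}
\item[(F1)] \cite[Chapter 4]{GK} Let $(Y_{n,i})_i$ be independent and non-negative, with $\max_i\P[Y_{n,i}>\eta]\to0$ for all $\eta>0$. If $\sum_iY_{n,i}-b_n$ converges in law, then the limit is infinitely divisible. Its L\'evy measure $\Pi$ is carried by $(0,\infty)$, and $\sum_i\P[Y_{n,i}>x]\to\Pi(x,\infty)$ when $x>0$ is not an atom of $\Pi$.
\item[(F2)] (Cram\'er, \cite[XV.8]{Fe}) If a sum of two independent variables is Gaussian, then both are Gaussian, possibly degenerate.
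\item[(F3)] (Esseen, \cite[Chapter 2]{Pet}) For i.i.d.~variables $Y_i$ and an absolute constant $C$,
$$Q(Y_1+\dots+Y_k,r)\le C\big(k\,\E[1\wedge(Y_1-Y_2)^2/r^2]\big)^{-1/2}.$$
\item[(F4)] (Arak \cite{Ar}) The distribution function of a sum of $k$ i.i.d.~real variables is uniformly within $Ck^{-2/3}$ of an infinitely divisible one, where $C$ is absolute.
\end{enumerate}

\begin{lem}\label{lem:es}
Let $H$ be a function of finitely many independent variables, with median $m$. Suppose that, for each $k$, $H-Y_k$ does not depend on the $k$th variable. Then
$$\P[|H-m|\ge r]\le8\sum_k\E[1\wedge Y_k^2/r^2].$$
If $H$ is square integrable, then also $\Var H\le\sum_k\E[Y_k^2]$.
\end{lem}

\begin{proof}
The second claim is the Efron--Stein inequality. For the first, put $\phi(x)=1\wedge(x-m)_+/r$. Resampling the $k$th variable changes $\phi(H)$ by at most $1\wedge|Y_k-\tilde Y_k|/r$, where $\tilde Y_k$ has the law of $Y_k$. So the same inequality gives $\Var\phi(H)\le2\sum_k\E[1\wedge Y_k^2/r^2]$. On the other hand, $\Var\phi(H)\ge\P[H\le m]\,\P[H\ge m+r]$. The other tail is symmetric.
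\end{proof}

\section{Cut times and applications}\label{sec:cut}

\subsection{The construction}
Following \cite{MS}, we measure the failure of additivity by the \emph{defect}
$$\delta(a,k,b)=\ell(a,k)+\ell(k,b)-\ell(a,b)\ge0,\qquad a\le k\le b.$$
We call $k$ a \emph{cut time} of $[a,b]$ if $\delta(a,k,b)\le L_1:=(N+1)L$. The endpoints are always cut times. Gou\"ezel \cite{Go} and Choi \cite{Ch2} obtain estimates of the following kind by constructing pivotal times. We keep their way of extracting Schottky elements from the walk, but replace pivoting by the counting argument of the introduction.

\begin{lem}\label{lem:cut}
There is $\theta\in(0,1)$ such that, for $a\le i\le j\le b$,
$$\P\big[[i,j]\text{ contains no cut time of }[a,b]\ \big|\ X_m,\ m\notin(i,j]\big]\le C\theta^{2(j-i)}.$$
\end{lem}

\begin{proof}
Let $q=\lfloor(j-i)/N\rfloor$, which we may assume positive. Condition on the steps outside $(i,i+qN]$, so that $g=Z_{a,i}$ and $h=Z_{i+qN,b}$ are fixed. For $1\le p\le q$ put
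$$k_p=i+(p-1)N,\quad Y_p=Z_{k_p,k_p+N},\quad g_p=gY_1\cdots Y_{p-1},\quad h_p=Y_{p+1}\cdots Y_qh.$$
By Assumption \ref{ass:1} we can introduce Bernoulli variables $\zeta_p$ of parameter $\eps$ such that the pairs $(Y_p,\zeta_p)$ are independent and $Y_p$ has law $\rho_{k_p}$ given $\zeta_p=1$. Let $A_p,B_p$ be the sets attached to $\rho_{k_p}$, and put
$$\alpha_p=\zeta_p\1_{\{Y_p\in A_p(g_p)\}},\qquad\bar\alpha_p=\zeta_p\1_{\{Y_p\in B_p(h_p)\}}.$$
The variable $\alpha_p-\zeta_p/2$ lies in $[-1/2,1/2]$, and its mean given the earlier pairs is at least $\eps/6$. By the Azuma--Hoeffding inequality, $\sum\alpha_p>\frac12\sum\zeta_p$ outside an event of probability $\exp(-q\eps^2/18)$. Revealing the pairs in the reverse order gives the same bound for $\sum\bar\alpha_p$. If both inequalities hold, then $\alpha_p=\bar\alpha_p=1$ for some $p$. In that case
$$|g_pY_ph_p|\ge|g_p|+|h_p|-L\ge|g_p|+|Y_ph_p|-L_1,$$
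so $k_p$ is a cut time.
\end{proof}

Fix $a\le k\le b$. For $m\ge1$ let $F_m^+$ be the event that $[k,k+m-1]$ contains no cut time of $[a,b]$, and let $F_m^-$ be the same event for $[k-m+1,k]$. They are empty for $m>b-k$ and $m>k-a$ respectively. Since $|\delta(a,j,b)-\delta(a,j-1,b)|\le2\xi_j$, moving from $k$ to the nearest cut time on either side gives
\begin{equation}\label{eq:W}
\delta(a,k,b)\le L_1+\min(W^-,W^+),
\end{equation}
where
$$W^-=2\sum_{m=1}^{k-a}\xi_{k+1-m}\1_{F_m^-},\qquad W^+=2\sum_{m=1}^{b-k}\xi_{k+m}\1_{F_m^+}.$$
Lemma \ref{lem:cut} shows that
\begin{equation}\label{eq:F}
\P[F_m^+\mid\F_k,X_{k+m}]\le C\theta^{2m},\qquad\P[F_m^-\mid X_{k+1-m},(X_i)_{i>k}]\le C\theta^{2m}.
\end{equation}
For an interval $J=(i,j]\subset(0,n]$ we also define
\begin{equation}\label{eq:ins}
\delta_J=\ell(0,i)+\ell(J)+\ell(j,n)-|Z_n|=\delta(0,i,n)+\delta(i,j,n),
\end{equation}
and we write $\delta_k$ when $J=\{k\}$.

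\begin{lem}\label{lem:def}
For $p\in\{1,2\}$ and $1\le r\le\infty$,
\begin{align}
\E[(\delta(a,k,b)\wedge r)^p\mid\F_k]&\le C\sum_{k<m\le b}\theta^{m-k}\,\E[(\xi_m\wedge r)^p],\label{eq:def1}\\
\E[(\delta_J\wedge r)^p\mid X_m,\ m\in J]&\le C\sum_{m\in(0,n]\setminus J}\theta^{\operatorname{dist}(m,J)}\,\E[(\xi_m\wedge r)^p].\label{eq:def2}
\end{align}
\end{lem}

\begin{proof}
We may assume $k<b$. By \eqref{eq:W}, \eqref{eq:F} and Minkowski's inequality, the conditional $L^p$ norm of $\delta(a,k,b)\wedge r$ is at most $C\sum_{m=1}^{b-k}\theta^m\|\xi_{k+m}\wedge r\|_p$. Here $L_1$ is absorbed because $\xi_{k+1}\wedge r\ge1$. The Cauchy--Schwarz inequality now gives \eqref{eq:def1}. Using $W^-$ gives the mirror estimate, conditionally on the steps after time $k$. For \eqref{eq:def2}, apply the mirror estimate to $\delta(0,i,n)$ and \eqref{eq:def1} to $\delta(i,j,n)$.
\end{proof}

A step can be insulated from its neighbors at bounded cost. For $M\geq1$ let $G_{i,M}$ be the event that $|X_j|\le L$ whenever $0<|j-i|\le M$. It has probability at least $\eps^{2M}$. Applying \eqref{eq:def2}, and then \eqref{eq:W} and \eqref{eq:F}, to the walk conditioned on $G_{i,M}$, we obtain
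\begin{align}
\E[\delta_i\mid G_{i,M},X_i]&\le C+C\sum_{j\le n,\ |j-i|>M}\theta^{|j-i|}\,\E\xi_j,\label{eq:G1}\\
\P[\delta_i>2L_1+4LM\mid G_{i,M},X_i]&\le C\theta^{2M},\label{eq:G2}
\end{align}
with $C$ independent of $M$.

\subsection{Moment bounds}
As in \cite{BQ}, the expected defect serves as a corrector that turns the length into a martingale.

\begin{lem}\label{lem:mom}
\begin{enumerate}
\item[(i)] If $V_n<\infty$, then $\Var|Z_n|\le CV_n$. Moreover, for every $t>0$ we can write $|Z_n|-\E|Z_n|=M^{(1)}+M^{(2)}$ with
$$\E[(M^{(1)})^4]\le C(V_n^2+t^2V_n),\qquad\E[(M^{(2)})^2]\le C\sum_{k\le n}\E[\xi_k^2+V_n;\ \xi_k>t].$$
\item[(ii)] If $\xi_k\le t$ for $a<k\le b$, and $0<\lambda\le1/t$, then
$$\E\big[\exp(-\lambda(|Z_b|-|Z_a|))\mid\F_a\big]\le C\exp\Big(-\lambda\E\ell(a,b)+C_0\lambda^2\sum_{a<k\le b}\E\xi_k^2\Big).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $a\le k\le b$ put $U_k=\E[\delta(0,k,b)\mid\F_k]$. By \eqref{eq:def1} and Young's inequality,
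$$0\le U_k\le w_k:=C\sum_{k<m\le b}\theta^{m-k}\E\xi_m,\qquad\sum_{a\le k\le b}w_k^2\le C\sum_{a<k\le b}\E\xi_k^2.$$
Since $\E[|Z_b|\mid\F_k]=|Z_k|+\E\ell(k,b)-U_k$, we have
$$|Z_b|-|Z_a|=\E\ell(a,b)-U_a+\sum_{a<k\le b}D_k,\qquad D_k=H_k-\E[H_k\mid\F_{k-1}],$$
where $H_k=|Z_k|-|Z_{k-1}|-U_k$ satisfies $|H_k|\le\xi_k+w_k$.

For (i) take $a=0$ and $b=n$. The variance bound follows from the orthogonality of the $D_k$. Define $M^{(1)}$ and $M^{(2)}$ by replacing $H_k$ with $H_k\1_{\{\xi_k\le t\}}$ and $H_k\1_{\{\xi_k>t\}}$ in $\sum D_k$. Orthogonality gives the bound on $M^{(2)}$. The sum of the squared increments of $M^{(1)}$ is at most $C(\sum_k\xi_k^2\1_{\{\xi_k\le t\}}+V_n)$, so Burkholder's inequality gives the bound on $M^{(1)}$.

In (ii) we have $\lambda U_a\le C$ and $\lambda|D_k|\le C$. Hence $\E[\exp(-\lambda D_k)\mid\F_{k-1}]\le\exp(C\lambda^2(\E\xi_k^2+w_k^2))$, and we multiply these bounds.
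\end{proof}

\begin{lem}\label{lem:var}
There is $n_0$ such that $\Var|Z_n|\ge cV_n$ whenever $n\ge n_0$ and $V_n<\infty$.
\end{lem}

\begin{proof}
For an interval $J$ let $v(J)$ be the variance of $\E[|Z_n|\mid X_j,\ j\in J]$. By orthogonality, $\sum v(J)\le\Var|Z_n|$ for any family of disjoint intervals.

Let $J_i=[i-M,i+M]\cap[1,n]$. By \eqref{eq:ins},
$$\E[|Z_n|\mid G_{i,M},X_i]=\text{const}+|X_i|-\E[\delta_i\mid G_{i,M},X_i].$$
If $u_i$ denotes the right side of \eqref{eq:G1}, it follows that $v(J_i)\ge\eps^{2M}(\frac12\Var|X_i|-u_i^2)$. Now $\sum u_i^2\le Cn+C\theta^{2M}V_n$, and
$$\Var|X_i|\ge\eps\,\E[(|X_i|-L)_+^2]\ge\eps(\tfrac12\E\xi_i^2-L^2).$$
Summing over $i$, one residue class modulo $2M+1$ at a time, we get
$$(2M+1)\Var|Z_n|\ge\eps^{2M}\big(\tfrac\eps4V_n-Cn-C\theta^{2M}V_n\big).$$
Fixing a large $M$ proves the lemma when $V_n\ge C_1n$, for a suitable $C_1$.

Suppose now that $V_n\le C_1n$. Put $\bar u_k=C\sum_{j\le n}\theta^{|j-k|}\E\xi_j$, with $C$ from \eqref{eq:def2}, so that $\sum_{k=0}^n\bar u_k\le C_2n$. Let $R=8C_2+1$ and $M=M_R$. If $n\ge4M$, then at least $n/2$ integers $i\in[0,n-M]$ satisfy $\bar u_i+\bar u_{i+M}\le R-1$. For such an $i$ and $J=(i,i+M]$, the conditional mean of $\delta_J$ lies in $[0,R-1]$. By Assumption \ref{ass:2} there are then two events of probability at least $c_R$ on which the values of $\E[|Z_n|\mid X_j,\ j\in J]$ differ by at least $1$. Thus $v(J)\ge c_R^2$, and $M\Var|Z_n|\ge c_R^2n/2$.
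\end{proof}

\subsection{The lower tail}
A large step may undo much of the progress made before it. The next lemma shows that the lower tail of $|Z_n|$ nevertheless behaves like that of a sum of independent non-negative variables.

\begin{lem}\label{lem:low}
There is $\gamma\in(0,1]$ with the following property. Let $1\le y\le r/L$, and put $d_i=\E[1\wedge\xi_i^2/r^2]$ and $\beta=\E[|Z_n|\mid\max_{i\le n}\xi_i\le r]$. Then
$$\log\E\exp\Big(-\gamma y\,\frac{|Z_n|-\beta}r\Big)\le C+C\sum_{i\le n}\min(y^2d_i,y).$$
\end{lem}

\begin{proof}
Choose $\gamma$ with $\theta^2\exp\gamma<1$. Split the steps at the level $t=r/y$, and put $\lambda=\gamma/t$ and $\beta_k=\E|Z_k'|$. Define
$$\psi_k=\E\exp\big(-\lambda(|Z_k|-\beta_k)-C_0\lambda^2V_k'\big).$$
For $k\ge1$ let $\chi_k$ be the same expectation restricted to $\{\xi_k>t\}$, and let $\chi_0=1$.

Let $j$ be the last index up to $k$ with $\xi_j>t$, or $j=0$ if there is none. Then $Z_k=Z_jZ'_{j,k}$. Sum over the values of $j$, and apply Lemma \ref{lem:mom}(ii) to the steps $X'_{j+1},\dots,X_k'$. Since $\E|Z'_{j,k}|\ge\beta_k-\beta_j$, this gives
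$$\psi_k\le C\sum_{j=0}^k\chi_j.$$
To bound $\chi_j$ for $j\ge1$, let $j-m$ be the last cut time of $[0,j]$ strictly before $j$. Then $|Z_j|\ge|Z_{j-m}|-L_1$. By Lemma \ref{lem:cut}, each value of $m$ has probability at most $C\theta^{2m}$ conditionally on $\F_{j-m}$ and $X_j$. As $\beta_j-\beta_{j-m}\le mt$, we obtain
$$\chi_j\le Cp_j\sum_{m=1}^j(\theta^2\exp\gamma)^m\psi_{j-m}\le Cp_j\max_{i<j}\psi_i.$$
The discrete Gronwall lemma yields $\psi_n\le C\exp(C\sum p_j)$. Both $\sum p_j$ and $\lambda^2V_n'$ are at most $\Lambda_n(t)$, so
\begin{equation}\label{eq:low}
\log\E\exp(-\lambda(|Z_n|-\beta_n))\le C+C\Lambda_n(t)\le C+C\sum_{i\le n}\min(y^2d_i,1).
\end{equation}

It remains to compare $\beta$ with $\beta_n$. Put $H_k=|Z_kZ'_{k,n}|$. If $\omega_k=0$, then $H_k=H_{k-1}$. In any case
$$H_k\le|Z_{k-1}|+\xi_k+t+|Z'_{k-1,n}|=H_{k-1}+\xi_k+t+\delta,$$
where $\delta$ is the defect at time $k-1$ of the walk with steps $X_1,\dots,X_{k-1},X_k',\dots,X_n'$. This defect is independent of $\omega_k$ and has mean at most $Ct$ by \eqref{eq:def1}. Hence $\E|Z_n|\le\beta_n+C\sum_k\E[\xi_k;\xi_k>t]$. Apply this to the steps conditioned on $\xi_k\le r$, which have the same $\beta_n$. Since $\P[\xi_k\le r]\ge\eps$, we find
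$$\lambda(\beta-\beta_n)\le\frac Ct\sum_{k\le n}\E[\xi_k;\ t<\xi_k\le r]\le C\sum_{k\le n}\min(y^2d_k,y).$$
Together with \eqref{eq:low}, this proves the lemma.
\end{proof}

\section{Limit theorems}\label{sec:lim}
Up to Section \ref{sec:iid}, the laws $\mu_i$ may depend on $n$, provided that the constants in the assumptions do not, and $n$ may run through a subsequence. Note that $a_n\to\infty$ whenever $\Lambda_n(a_n)$ is bounded. Recall also that $\max_{i\le n}\xi_i/a_n\to0$ in probability if and only if $\sum_{i\le n}\P[\xi_i>\eta a_n]\to0$ for all $\eta>0$.

\subsection{Small steps and large steps}

\begin{lem}\label{lem:small}
Suppose that $\Lambda_n(a_n)$ is bounded and $\max_{i\le n}\xi_i/a_n\to0$ in probability. Then there are $b_n$ and $\sigma_n\ge0$ with
$$c\Lambda_n(a_n)-o(1)\le\sigma_n^2\le C\Lambda_n(a_n)$$
such that $(|Z_n|-b_n)/a_n\law\normal(0,\sigma^2)$ along every subsequence on which $\sigma_n\to\sigma$.
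\end{lem}

\begin{proof}
Split the steps at a level $t_n=o(a_n)$, with $t_n\ge L$, such that $\sum_ip_i\to0$. Then $Z_n=Z_n'$ with probability tending to $1$, and $\Lambda_n(a_n)-o(1)\le V_n'/a_n^2\le\Lambda_n(a_n)$. Put $b_n=\E|Z_n'|$ and $\sigma_n^2=\Var|Z_n'|/a_n^2$. The bounds on $\sigma_n$ follow from Lemmas \ref{lem:mom} and \ref{lem:var}.

Choose integers $k_n\to\infty$ with $k_nt_n=o(a_n)$. Divide $(0,n]$ into at most $k_n$ intervals $I$, each contributing at most $V_n'/k_n+t_n^2$ to $V_n'$. The difference $\sum_I\ell'(I)-|Z_n'|$ is a sum of at most $k_n$ defects. By \eqref{eq:def1}, its $L^2$ norm is at most $Ck_nt_n=o(a_n)$. The variables $\ell'(I)$ are independent, and Lemma \ref{lem:mom}(i) gives
$$\sum_I\E[(\ell'(I)-\E\ell'(I))^4]\le CV_n'(V_n'/k_n+t_n^2)=o(a_n^4).$$
Lyapunov's central limit theorem concludes the proof.
\end{proof}

\begin{lem}\label{lem:big}
Theorem \ref{thm:id} holds if $\Lambda_n(a_n)$ is bounded.
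\end{lem}

\begin{proof}
By \eqref{eq:uan}, $u_n:=\max_{i\le n}\E[1\wedge\xi_i/a_n]$ tends to $0$. Split the steps at the level $t_n=u_n^{1/3}a_n$. For large $n$ we have $t_n\ge a_n^{2/3}\ge L$ and $\sum_kp_k\le u_n^{-2/3}\Lambda_n(a_n)$. With $H_k=|Z_kZ'_{k,n}|$, formula \eqref{eq:ins} gives
$$H_k-H_{k-1}=\omega_k\big(|X_k''|-|X_k'|-\delta_k+\tilde\delta_k\big),$$
where $\delta_k$ and $\tilde\delta_k$ refer to the walks defining $H_k$ and $H_{k-1}$. By \eqref{eq:def2}, each of $1\wedge\delta_k/a_n$, $1\wedge\tilde\delta_k/a_n$ and $1\wedge|X_k'|/a_n$ has mean at most $Cu_n$ given $\omega_k=1$. Therefore
$$\E\Big[1\wedge\frac1{a_n}\Big||Z_n|-|Z_n'|-\sum_{k\le n}\omega_k|X_k''|\Big|\Big]\le Cu_n\sum_{k\le n}p_k\to0.$$
The variables $|Z_n'|$ and $\sum_k\omega_k|X_k''|$ are independent. By Lemma \ref{lem:small}, every subsequence has a further subsequence along which $|Z_n'|/a_n$, suitably centered, has a Gaussian limit. Gaussian characteristic functions do not vanish, so $\sum_k\omega_k|X_k''|/a_n$, suitably centered, also converges in law. Now (F1) gives the conclusion along this subsequence. Since $\Pi$ is determined by $\nu$, it holds along the whole sequence.
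\end{proof}

\subsection{The scale of the fluctuations}

\begin{lem}\label{lem:deg}
If $a_n\to\infty$ and $(\ell(I_n)-b_n)/a_n\to0$ in probability for some intervals $I_n$, then $\max_{i\in I_n}\P[|X_i|>\eta a_n]\to0$ for all $\eta>0$.
\end{lem}

\begin{proof}
Suppose that $\P[|X_i|>\eta a_n]$ stays bounded below for some $i=i_n\in I_n$, along a subsequence. Apply \eqref{eq:ins} to the walk on $I_n$, and write $\ell(I_n)=Y+|X_i|-\delta_i$, where $Y$ does not depend on $X_i$. Fix $M$ such that the right side of \eqref{eq:G2} is at most $1/2$, and let $G=G_{i,M}$. Given $G$, the variables $Y$ and $X_i$ are independent.

The events $G\cap\{|X_i|\le L\}$ and $G\cap\{|X_i|>\eta a_n\}$ have probabilities bounded below. So $(\ell(I_n)-b_n)/a_n\to0$ in probability conditionally on either of them. The first event shows that $\P[Y>b_n-\eta a_n/2\mid G]\to1$. The second shows that this probability is at most $1/2+o(1)$, a contradiction.
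\end{proof}

\begin{lem}\label{lem:scale}
There are $c$ and $n_0$ such that $Q(|Z_n|,cr_n)\le1-c$ for $n\ge n_0$. Consequently, if $(|Z_n|-b_n)/a_n$ is tight, then $r_n=O(a_n)$ and $\Lambda_n(a_n)$ is bounded.
\end{lem}

\begin{proof}
If the first claim fails, there is a triangular array with $(|Z_n|-b_n)/r_n\to0$ in probability along a subsequence. Lemma \ref{lem:deg} gives \eqref{eq:uan} with $a_n=r_n$. Lemma \ref{lem:big}, with $\Pi=0$, then gives $\max_i\xi_i/r_n\to0$ in probability. Since $\Lambda_n(r_n)=1$, Lemma \ref{lem:small} produces a non-degenerate Gaussian limit, a contradiction. The second claim follows because $\Lambda_n(a_n)\le\max(1,r_n^2/a_n^2)$.
\end{proof}

Lemmas \ref{lem:big} and \ref{lem:scale} together prove Theorem \ref{thm:id}.

\subsection{Proof of Theorem \ref{thm:clt}}

\begin{lem}\label{lem:uan}
If $(|Z_n|-b_n)/a_n\law\normal(0,1)$, then \eqref{eq:uan} holds.
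\end{lem}

\begin{proof}
Suppose that $\P[|X_{i_n}|>\eta a_n]$ stays bounded below along a subsequence, where $i_n\le n$. Put $d_{n,j}=\E[1\wedge\xi_{i_n+j}^2/a_n^2]$ if $1\le i_n+j\le n$, and $d_{n,j}=0$ otherwise. By Lemma \ref{lem:scale}, $\sum_jd_{n,j}\le K$ for some $K$. After extraction, $d_{n,j}\to d_j$ for every $j\in\Z$, with $\sum_jd_j\le K$. Choose $m_n\to\infty$ so slowly that
\begin{equation}\label{eq:slow}
\sum_{|j|\le2m_n}|d_{n,j}-d_j|\to0,
\end{equation}
and let $I_n=[i_n-m_n,i_n+m_n]\cap[1,n]$. By \eqref{eq:def2},
$$\E[1\wedge\delta_{I_n}^2/a_n^2]\le C\sum_{m_n<|j|\le2m_n}d_{n,j}+CK\theta^{m_n}\to0.$$
Thus, up to an error $o(a_n)$ in probability, $|Z_n|$ is the sum of $\ell(I_n)$ and a variable independent of it. Independent summands of a tight sequence are tight after centering. So, after a further extraction, (F2) gives $b_n'$ and $\tau\ge0$ with
$$(\ell(I_n)-b_n')/a_n\law\normal(0,\tau^2).$$
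By Lemma \ref{lem:deg}, $\tau>0$.

Let $\beta_n$ be the mean of $\ell(I_n)$ conditioned on $\max_{i\in I_n}\xi_i\le a_n$. This event has probability at least $\exp(-K/\eps)$, and by Lemma \ref{lem:mom} the conditional variance is at most $CKa_n^2$. Hence $\beta_n-b_n'=O(a_n)$. Apply Lemma \ref{lem:low} to the walk on $I_n$, with $r=a_n$ and a fixed $y\ge1$. Fatou's lemma and \eqref{eq:slow} give
$$\tfrac12\gamma^2\tau^2y^2\le K'y+C\sum_{j\in\Z}\min(y^2d_j,y),$$
with $K'$ independent of $y$. By dominated convergence the right side is $o(y^2)$ as $y\to\infty$. Hence $\tau=0$, a contradiction.
\end{proof}

If (ii) holds, then Lemma \ref{lem:small} with $a_n=r_n$ gives $(|Z_n|-b_n)/(\sigma_nr_n)\law\normal(0,1)$, which is (i).

Assume (i). By Lemma \ref{lem:scale}, $r_n=O(a_n)$ and $\Lambda_n(a_n)$ is bounded. By Lemma \ref{lem:uan} and Theorem \ref{thm:id}, $\max_i\xi_i/a_n\to0$ in probability. The limit is non-degenerate, so Lemma \ref{lem:small} shows that $\liminf\Lambda_n(a_n)>0$. For a small fixed $\eta$ and large $n$ we then have
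$$\Lambda_n(\eta a_n)\ge\eta^{-2}\Big(\Lambda_n(a_n)-\sum_{i\le n}\P[\xi_i>\eta a_n]\Big)>1.$$
Hence $r_n\ge\eta a_n$. This gives (ii) and the last assertion of the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lind}}
The variance bounds are Lemmas \ref{lem:mom} and \ref{lem:var}. Put $a_n=\sqrt{V_n}$ and $Y_n=(|Z_n|-\E|Z_n|)/a_n$.

Assume \eqref{eq:lind}. Then $\Lambda_n(a_n)\to1$ and $\max_i\xi_i/a_n\to0$ in probability. By Lemma \ref{lem:small}, $(|Z_n|-b_n)/(\sigma_na_n)\law\normal(0,1)$, with $\sigma_n$ bounded away from $0$ and $\infty$. Lemma \ref{lem:mom}(i) with $t=a_n$ shows that $(Y_n^2)$ is uniformly integrable. It follows that $\E|Z_n|-b_n=O(a_n)$, and then that the mean and variance of $(|Z_n|-b_n)/(\sigma_na_n)$ tend to $0$ and $1$. This is the required convergence.

Conversely, assume that convergence. Then $(Y_n^2)$ is uniformly integrable, because the normalized variables and their limit all have second moment $1$. By Theorem \ref{thm:clt},
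\begin{equation}\label{eq:nobig}
\sum_{i\le n}\P[\xi_i>\eta a_n]\to0\qquad\text{for all }\eta>0.
\end{equation}
By \eqref{eq:ins}, $a_nY_n=T_k+|X_k|-\delta_k$ with $T_k$ independent of $X_k$. By \eqref{eq:def2}, $\E[\delta_k\mid X_k]\le Ca_n$, and so $\E|T_k|\le Ca_n$. Let $K$ be a large constant, and condition on a value of $X_k$ with $\xi_k>Ka_n$. By Markov's inequality, with probability at least $1/2$ we have $a_nY_n\ge\xi_k/2$ and $\xi_j\le Ka_n$ for all other $j\le n$. These events are disjoint for different $k$, so
$$\frac1{8V_n}\sum_{k\le n}\E[\xi_k^2;\ \xi_k>Ka_n]\le\E\big[Y_n^2;\ \max_{i\le n}\xi_i>Ka_n\big]\to0.$$
By \eqref{eq:nobig}, the range $\eta a_n<\xi_k\le Ka_n$ also contributes $o(1)$ to \eqref{eq:lind}.\qed

\subsection{Identically distributed steps}\label{sec:iid}
Now all steps have the same law. We write $\Lambda=\Lambda_1$, so that $n\Lambda(r_n)=1$, and we put $\Sigma_n=|X_1|+\dots+|X_n|$.

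\subsubsection*{Proof of Theorem \ref{thm:iid}}
Since the second moment is infinite, $r^2\Lambda(r)\to\infty$. We first show that
\begin{equation}\label{eq:o}
\sup_{a\le k\le b}\E[1\wedge\delta(a,k,b)^2/r^2]=o(\Lambda(r))\qquad\text{as }r\to\infty.
\end{equation}
The gain comes from using both sides in \eqref{eq:W}, as in the doubling of moments in \cite{MS,Ch1,Pe}. Outside $F^-_{M+1}$, the variable $W^-$ is at most twice a sum of $M$ of the $\xi_i$ with $i\le k$. By \eqref{eq:F} there is therefore a function $q(K)$, tending to $0$ as $K\to\infty$, such that $\P[W^->K\mid(X_i)_{i>k}]\le q(K)$ for all $a,k,b$. Now $\delta(a,k,b)\le L_1+K+W^+\1_{\{W^->K\}}$. Given $X_{k+m}$, the event $F_m^+\cap\{W^->K\}$ has probability at most $\min(C\theta^{2m},q(K))$. Minkowski's inequality gives
$$\Big\|1\wedge\frac{\delta(a,k,b)}r\Big\|_2\le\frac{L_1+K}r+2\sqrt{\Lambda(r)}\sum_{m\ge1}\min\big(C\theta^m,\sqrt{q(K)}\big).$$
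Letting $r\to\infty$ and then $K\to\infty$ proves \eqref{eq:o}.

Let $c_n$ be a median of $\Delta_n=\Sigma_n-|Z_n|$. By \eqref{eq:ins}, $\Delta_n-\delta_k$ does not depend on $X_k$. Lemma \ref{lem:es} and \eqref{eq:o} give
\begin{equation}\label{eq:Delta}
\P[|\Delta_n-c_n|\ge r]\le n\Lambda(r)\,\eta(r),
\end{equation}
where $\eta(r)$ does not depend on $n$ and tends to $0$ as $r\to\infty$. On the other hand, for large $r$,
$$\E\big[1\wedge(|X_1|-|X_2|)^2/r^2\big]\ge\eps\big(\tfrac12\Lambda(r)-L^2/r^2\big)\ge\tfrac\eps4\Lambda(r).$$
So $Q(\Sigma_n,r)\le C(n\Lambda(r))^{-1/2}$ by (F3). Fix $K$ and choose $r$ with $n\Lambda(r)=K$; then $r\to\infty$ with $n$. By \eqref{eq:kol}, the supremum in the theorem is at most $CK^{-1/2}+K\eta(r)$. Let $n\to\infty$ and then $K\to\infty$.\qed

\subsubsection*{Proof of Corollary \ref{cor:stable}}
Suppose first that $\E|X_1|^2<\infty$. This is the known case, and we indicate how it follows from the above. The defects have bounded mean, so $\E|Z_n|=nv+O(1)$. Cut $(0,km]$ into $k$ intervals $J$ of length $m$. By Lemma \ref{lem:es} and \eqref{eq:def2}, $\sum_J\ell(J)-|Z_{km}|$ has variance $O(k)$. Hence $\sigma_m=(\Var|Z_m|/m)^{1/2}$ satisfies $|\sigma_{km}-\sigma_m|=O(m^{-1/2})$ uniformly in $k$, and is a Cauchy sequence. Theorem \ref{thm:lind} now gives $(|Z_n|-nv)/\sqrt n\law\normal(0,\sigma^2)$ with $\sigma>0$. Also $r_n^2\sim n\E\xi_1^2$.

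Suppose now that $\E|X_1|^2=\infty$. The corresponding statements for $\Sigma_n$, with $\E|X_1|$ in place of $v$, are classical \cite[XVII.5]{Fe}, and in cases (a) and (b) the sequence $r_n$ is regularly varying of index $1/\alpha$. Theorem \ref{thm:iid} transfers everything to $|Z_n|$ except the centering.

By \eqref{eq:Delta}, $(\Delta_n-c_n)/r_n\to0$ in probability. The defects are tight, so
$$c_n=c_{\lfloor n/2\rfloor}+c_{\lceil n/2\rceil}+o(r_n).$$
If $\alpha>1$, then $c_n/n\to\E|X_1|-v$ by the laws of large numbers. Telescoping along $n,2n,4n,\dots$ and using $\sum_j2^{-j}r_{2^jn}=O(r_n)$ gives $c_n=n(\E|X_1|-v)+o(r_n)$. If $\alpha<1$, then $0\le\Delta_n\le\Sigma_n$ shows that $K=\limsup c_n/r_n$ is finite. The recursion gives $K\le2^{1-1/\alpha}K$, so $K=0$.\qed

\subsubsection*{Proof of Theorem \ref{thm:unif}}
We may assume that $n$ is large. Let $k=\lfloor n^{2/5}\rfloor$ and $m=\lfloor n/k\rfloor$. Cut $(0,n]$ into $k$ intervals $J$ of length $m$ and fewer than $k$ single steps. Put $T=\sum_J\ell(J)$ and $H=T-|Z_n|$, and let $h$ be a median of $H$.

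For each $J$, the variable $H-\delta_J$ does not depend on the steps in $J$. For each of the single steps $i$, the variable $H-\delta_i+|X_i|$ does not depend on $X_i$. By Lemma \ref{lem:es} and \eqref{eq:def2},
$$\P[|H-h|\ge r_m]\le Ck\Lambda(r_m)=Ck/m.$$
By Lemma \ref{lem:scale}, two independent copies of $|Z_m|$ differ by more than $cr_m/2$ with probability at least $c$. Hence $Q(T,r_m)\le Ck^{-1/2}$ by (F3). Finally, apply (F4) to $T$ and use \eqref{eq:kol}. The distribution function of $|Z_n|$ is then within
$$C\big(k/m+k^{-1/2}+k^{-2/3}\big)\le Cn^{-1/5}$$
of an infinitely divisible one.\qed

\section{Discussion}\label{sec:disc}
Negative curvature entered the proofs only through Definition \ref{def:sch}. The constant $2/3$ there can be replaced by any number greater than $1/2$, with the same proof of Lemma \ref{lem:cut}. This threshold is sharp.

\begin{ex}
On $\Z$, let $\rho$ be uniform on $\{\pm1\}$. Put $A(g)=B(g)=\{1\}$ for $g\ge0$, and $A(g)=B(g)=\{-1\}$ for $g<0$. Then Definition \ref{def:sch} holds with $1/2$ in place of $2/3$. But for the simple random walk, $|Z_n|/\sqrt n$ converges in law to the absolute value of a Gaussian variable.
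\end{ex}

The uniformity in \eqref{eq:ell} cannot simply be dropped either.

\begin{ex}
On the free group $\langle a,b\rangle$, let $X_i$ be uniform on $\{b^{\pm1}\}$ with probability $2^{-i}$, and uniform on $\{a^{\pm1}\}$ otherwise. Every step charges every generator, and condition (ii) of Theorem \ref{thm:clt} holds. Yet almost surely only finitely many letters $b^{\pm1}$ occur, so the limit law is the same as in the previous example.
\end{ex}

We have not verified Assumption \ref{ass:1} for word metrics on mapping class groups or on general acylindrically hyperbolic groups. So the theorems of \cite{Ch2} and \cite{MS} for those metrics are not contained in ours. Nor do we claim that the exponent in Theorem \ref{thm:unif} is optimal.

\begin{que}
Does Theorem \ref{thm:clt} hold for every word metric on an acylindrically hyperbolic group, at least when $\sup_i\E|X_i|<\infty$?
\end{que}

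\begin{que}
What is the best exponent in Theorem \ref{thm:unif}?
\end{que}

\end{document}
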